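\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{stheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{note}{Note}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\im}{im}
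\DeclareMathOperator{\supp}{supp}

\title{Vassiliev's h-principle inside an open differential relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be any open subset of a bundle of $r$-jets over a compact manifold $M$ and let $A\subseteq\Omega$ be a closed stratified subset of codimension at least $\dim M+2$. We prove that a family of solutions of $\Omega$ can be moved off $A$, through solutions of $\Omega$, whenever this can be done formally by changing the derivatives of order $r$ alone. The precise statement is a weak homotopy equivalence. Neither set has to be invariant, and $\Omega$ need not satisfy any h-principle. It follows that Vassiliev's h-principle is $C^{r-1}$-dense, with a sharp bound on the $r$-th derivatives, and that the homotopy fibres in Vok\v r\'inek's generalization of it are weakly contractible.
\end{abstract}

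\maketitle

\setcounter{section}{-1}
\section{Introduction}

Beginning with the work of Smale and Hirsch on immersions, many problems in differential topology have been solved by comparing two spaces attached to a subset $R$ of a jet bundle $J^rX\to M$. One is the space $\Hol R$ of sections of $X$ whose $r$-jets lie in $R$. The other is the space $\Gamma R$ of all sections of $R$. For open $R$, Gromov \cite{Gromov} showed that they are weakly equivalent if $M$ is open and $R$ is invariant under diffeomorphisms, and also if $R$ is ample. In the ample case convex integration provides approximation as well.

Vassiliev \cite{Vassiliev} found a condition of another kind. For maps from a compact $m$-manifold to a Euclidean space, the two spaces have the same cohomology if the complement $A$ of $R$ is closed, invariant, semialgebraic and of codimension at least $m+2$. Such an $R$ need not be ample. The best known example is that of generalized Morse functions, treated by Igusa \cite{Igusa} and by Eliashberg and Mishachev \cite{EM}. The main theorem of Vok\v r\'inek's thesis \cite{Vokrinek} allows $A$ to be stratified and non-invariant, replaces the function spaces by modules over $C^\infty(M,\R)$, and asserts that the homotopy fibres are acyclic. Kupers \cite{Kupers} obtained a weak equivalence for sets $A$ invariant under the diffeomorphisms of both source and target.

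These general theorems do not say how far a family of sections must be moved to get rid of its singularities. They also do not say whether another open condition, such as plurisubharmonicity, can be kept on the way. We answer both questions.

Let $X\to M$ be a smooth fibre bundle over a compact manifold of dimension $m\geq1$ and let $\Omega\subseteq J^rX$ be open. Call a closed subset of $\Omega$ \emph{small} if it is covered by countably many submanifolds of codimension at least $m+3$. Call a closed subset $A\subseteq\Omega$ \emph{admissible} if it has a small subset $A'$ such that $A-A'$ is empty or a submanifold of codimension $m+2$. (If $M$ has boundary, submanifolds are taken in the jet bundle over the double of $M$.) A closed stratified set of codimension at least $m+2$ is admissible, provided that, as usual, the frontier of each stratum lies in strata of lower dimension.\footnote{The definition in \cite{Vokrinek} omits this proviso. It thus allows a stratum of codimension exactly $m+2$ to lie in the closure of the others. We do not treat such sets.}

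Let $1\leq k\leq r$. We denote by $\cF^k(\Omega,A)$ the space of smooth homotopies $F_t$, $0\leq t\leq1$, of sections of $\Omega$ such that
\begin{itemize}
\item $F_0=j^rf$ for a section $f$ of $X$,
\item every $F_t$ projects to $j^{k-1}f$,
\item $F_1$ misses $A$.
\end{itemize}

\begin{stheorem}
Let $\Omega\subseteq J^rX$ be the preimage of an open subset of $J^kX$ and let $A\subseteq\Omega$ be admissible. Then the inclusion of the constant homotopies
\[\Hol(\Omega-A)\longrightarrow\cF^k(\Omega,A)\]
is a weak homotopy equivalence. If $N\subseteq M$ is closed and $j^rf_*(N)\subseteq\Omega-A$, the same holds for the subspaces on which $F_t=j^rf_*$ in a neighbourhood of $N$.
\end{stheorem}

For $k=r$ there is no condition on the open set $\Omega$. For $k=1$ and $\Omega=J^rX$ the target is equivalent to $\Gamma(J^rX-A)$, and we get Vassiliev's h-principle as a weak equivalence with no invariance assumed. Taking for $\Omega$ a thin neighbourhood of a given formal homotopy shows that this h-principle is $C^{r-1}$-dense. Moreover the $r$-th derivatives need to move only arbitrarily little further than they move formally (Corollary \ref{cor_dense}). The theorem of \cite{Vokrinek} follows for admissible sets, with ``acyclic'' replaced by ``weakly contractible'' (Corollary \ref{cor_modules}). The codimension cannot be lowered and the condition on $(k-1)$-jets cannot be dropped (Example \ref{ex_sharp}).

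Here is the plan. Section \ref{sec_setup} states a special case in which only one pure derivative changes. As in convex integration, the general case is a composition of such steps. Section \ref{sec_meridians} studies small loops around the discriminant. Its main point is that a loop reached by changing a top derivative at one point is canonical and has arbitrarily small support. Section \ref{sec_homology} proves acyclicity and Section \ref{sec_pi1} deals with the fundamental group. Section \ref{sec_main} deduces the Main Theorem and its consequences. One lemma about submanifolds of jet spaces is left to the appendix. No earlier form of Vassiliev's theorem is used.

\section{Changing one derivative}\label{sec_setup}

This section sets up the local problem that occupies most of the paper, and collects the tools used on it.

\begin{notation}
In Sections \ref{sec_setup}--\ref{sec_pi1}, $E$ is the fibre product over $\R^m$ of the spaces $J^{r_i}(\R^m,\R)$, where $i=1,\dots,q$ and $r_i\geq0$. The jet extension of $f=(f^1,\dots,f^q)$ is $jf:\R^m\to E$. A polynomial map has \emph{weight} $l$ if its $i$-th component is homogeneous of degree $r_i+l$. For $l\geq0$ these maps are spanned by the $\ell^{r_i+l}e_i$ with $\ell$ a linear form.

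Put $r=r_1$. Let $z$ be the coordinate $\partial_1^rf^1$ on $E$ and let $b$ stand for all the other coordinates. A \emph{line} is a line in the direction $\partial_z$. When working near a point of $\R^m$ we take it to be the origin and write $w=x_1^r/r!$. Scalar functions such as $w$ are always added to the first component.

Let $\Omega\subseteq E$ be open, $A\subseteq\Omega$ admissible, $U\subseteq\R^m$ open and bounded, and $f_*$ a smooth map with $jf_*(\partial U)\subseteq\Omega-A$. We put
\[\cH=\{f\in f_*+C_c^\infty(U,\R^q)\mid jf(\bar U)\subseteq\Omega\},\qquad \cH_A=\{f\in\cH\mid jf(\bar U)\cap A=\emptyset\}.\]
For $f\in\cH$ and $\sigma\in C_c^\infty(U,\R)$, the \emph{track} of $(f,\sigma)$ at $x\in\bar U$ is the segment from $jf(x)$ to its \emph{end} $jf(x)+\sigma(x)\partial_z$. Let $\cP$ be the space of pairs whose tracks lie in $\Omega$, and $\cP_A$ the subspace of those whose ends miss $A$. We identify $f$ with $(f,0)$.
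\end{notation}

\begin{theorem}\label{thm_local}
The inclusion $\cH_A\to\cP_A$ is a weak homotopy equivalence.
\end{theorem}

If $r=0$, then $(f+t\sigma,(1-t)\sigma)$ is a deformation retraction. So we assume $r\geq1$.

All function spaces carry the $C^\infty$ topology. They are open subsets of locally convex affine spaces. Hence compact families may be taken to be smooth and to have a common compact support.

\emph{General position} refers to Sard's theorem applied to perturbations of $f$ by polynomials times a bump function. These perturbations move the jets at several distinct points independently. So the jets and tracks of a family, taken at one, two or three distinct points, can be made transverse to countably many given submanifolds. This remains true away from a marked point at which a finite jet is to be preserved. In particular, \emph{a generic path in $\cH$ meets $A$ nowhere except possibly at the marked point}.

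\begin{construction}\label{con_cutoff}
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. A \emph{slow cutoff} is $\chi(x)=\chi_0(\delta\log|x|)$ with $\delta>0$ small. It equals $1$ near $0$, has small support, and satisfies $|x|^i|D^i\chi|=O(\delta)$ for each $i\geq1$. By the Leibniz rule $j(\chi w)-\chi\partial_z$ is uniformly small. So is $j(\chi p)$ for any $p$ with $jp(0)=0$. We can therefore slide the jet of $f$ at $0$ along a line and change its higher Taylor coefficients at will, while all the altered jets stay near the segment traversed. This is the simplest case of the local flexibility of Gromov and B\"ar--Hanke \cite{BH}.
\end{construction}

\begin{lemma}\label{lem_fibrewise}
Let $V$ be a locally convex space and let $\cS\subseteq\cX\subseteq D^n\times V$ be open. Let $F$ be a section of $\cX\to D^n$ that lies in $\cS$ over $\partial D^n$.
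\begin{itemize}
\item[(i)] If every inclusion of fibres $\cS_s\to\cX_s$ is a weak equivalence, then $F$ is homotopic rel $\partial D^n$, through sections, to a section of $\cS$.
\item[(ii)] If every pair $(\cX_s,\cS_s)$ is $n$-connected, then $F$ is homotopic rel $\partial D^n$ to a map into $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the space of pairs $(s,\gamma)$, where $\gamma$ is a path in $\cX_s$ from $F(s)$ to $\cS_s$. It is open in a product with $D^n$, so its projection to $D^n$ is a Serre microfibration. Constant paths give a section over $\partial D^n$, which we have to extend. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{Weiss}, which gives (i). One with $(n-1)$-connected fibres is an $n$-connected map \cite[\S2.2]{GRW}, which gives (ii).
\end{proof}

A \emph{vertical diffeomorphism} is a composition of flows of multiples of $\partial_z$ with compact support in $\Omega|_U$. Applying such a $\phi$ to the ends of the tracks gives a homeomorphism $\cP_{\phi^{-1}A}\to\cP_A$.

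\begin{construction}\label{con_flow}
Let $(f_s,\sigma_s)$, $s\in D^n$, be a family in $\cP_A$ with $\sigma_s=0$ for $s\in\partial D^n$. In order to deform it into $\cH_A$, or to contract its boundary there, we may assume the following. There is a multiple $\xi$ of $\partial_z$, with flow $\phi_t$, such that $\phi_1\circ jf_s$ is the end of $(f_s,\sigma_s)$. It vanishes along $jf_s$ for $s\in\partial D^n$. Its support is compact and lies in any given neighbourhood of the tracks over $U$.

To arrange this, add $n$ components $u$ of order $0$ and replace $\Omega,A$ by $\Omega\times\R^n,A\times\R^n$. This multiplies $\cH_A$ and $\cP_A$ by the same contractible space. Extend $f_s$ by $u_s=\rho s$, where $\rho\in C^\infty_c(U,\R)$ equals $1$ on the common support of the $\sigma_s$. Extend the family $\sigma_s$ to all $s\in\R^n$, and let $\xi$ be $\sigma_u(x)\partial_z$ cut off away from the tracks.
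\end{construction}

\section{Meridians}\label{sec_meridians}

The discriminant $\cH-\cH_A$ has codimension two. A small loop around it, joined to the base point by a path, depends in general on the path. We show that it does not when the path slides the jet at one point along a line. First we need a class of singularities along which small loops can be transported.

In this section $a$ is a point near which $A$ is a submanifold of codimension $m+2$. We fix a local equation $\Psi=0$ for it, and hence a coorientation.

\begin{definition}
Let $g$ be a germ with $jg(0)=a$ and put $\psi=\Psi\circ jg$. The germ is \emph{nondegenerate} if $d\psi(0)$ is injective. It is \emph{mild} if it is nondegenerate, or if $\ker d\psi(0)=\R v$ and $d^2\psi(0)(v,v)\notin\im d\psi(0)$. An element of $\cH$ is \emph{mild} if it meets $A$ at exactly one point and its germ there is mild.
\end{definition}

The \emph{degree} of a small loop in $\cH_A$ near a mild element is the algebraic number of zeros of $(s,x)\mapsto\Psi(jf_s(x))$, where $f_s$ is a small disc bounded by the loop.

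\begin{lemma}\label{lem_standard}
A mild element $g$ has arbitrarily small contractible open neighbourhoods $\cO$ such that $\cO\cap\cH_A$ is connected and the degree is an isomorphism $\pi_1(\cO\cap\cH_A)\to\mathbb Z$.
\end{lemma}

\begin{proof}
Choose $m+2$ functions whose jets at $0$ are sent by $d\Psi$ to a basis. Write the elements near $g$ as $f'+n$, with $n\in\R^{m+2}$ in their span and $f'$ in a closed complementary affine subspace through $g$. By the implicit function theorem, $f'+n$ meets $A$ at $x$ exactly when $n=\nu_{f'}(x)$, for a smooth map $\nu_{f'}$ depending continuously on $f'$. The maps $\nu_g$ and $\psi$ differ by an invertible matrix factor. If $g$ is nondegenerate, the discriminant is therefore a graph of codimension two and we are done.

Otherwise, after a linear change of $n$, the first $m$ components of $\nu_g$ form a fold map. By the Morse lemma with parameters we may take $\cO$ to be a box with coordinates $(\beta,u,n')$, where $u\in\R$ and $n'$ lies in a $2$-disc, in which the discriminant is
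\[\{(\beta,\tau^2,\nu(\beta,\tau))\}.\]
We may assume that $\nu$ stays away from the rim of the disc. Project $\cO\cap\cH_A$ to $(\beta,u)$. The base is contractible, there is a constant section near the rim, and the fibres are discs with at most two punctures. The fibres are connected and a path in one of them persists in the nearby ones. Hence $\pi_1$ is generated by loops in fibres.

By general position, the part of $\{u>0\}$ where the two punctures are distinct is dense and connected. Over it we have a fibre bundle. So the two loops around the punctures of one such fibre generate $\pi_1$. Their product is the rim, which contracts over $u<0$. Thus one of them generates, and its degree is $\pm1$.
\end{proof}

We call such an $\cO$ \emph{standard}. For $f\in\cO\cap\cH_A$, the loop of degree one defines the \emph{meridian} $\mu_g(f)\in\pi_1(\cH_A,f)$. A family of elements $\mu(f)\in\pi_1(\cH_A,f)$, for $f$ in a subset of $\cH_A$, is \emph{parallel} if it is invariant under transport along the paths in that subset. Thus $\mu_g$ is parallel.

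A path of mild elements from $g$ to $g'$ is covered by finitely many standard neighbourhoods. Hence \emph{every path in $\cH_A$ close enough to it carries $\mu_g$ to $\mu_{g'}$}. All of this applies to $\cP$ as well, since $\cP$ is a space of type $\cH$ with an additional component $\sigma$ of order $0$.

\begin{lemma}\label{lem_connected}
Suppose that $\Omega\to\R^m$ has convex fibres and that some germ through $a$ is nondegenerate. Then the mild elements through $a$ form a dense and path connected subset of $\{g\in\cH\mid jg(0)=a\}$.
\end{lemma}

\begin{proof}
The differential $L=d\psi(0)$ is an affine function of the Taylor term of weight $1$, so it is generically injective. Adding $\ell^{r_i+1}e_i$ changes it by a map $\ell\otimes n$ of rank at most one. Two generic terms of weight $1$ are joined by a polygon with edges of this kind and with nondegenerate vertices. On an edge, $L+c\,\ell\otimes n$ fails to be injective for at most one $c$. Its kernel is then $\R v$ with $\ell(v)\neq0$, and $n$ is not in its image. Adding $\ell^{r_i+2}e_i$ changes $d^2\psi(v,v)$ by a nonzero multiple of $n$. So a generic term of weight $2$ makes the whole polygon mild.

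Now join two elements through $a$ by a segment in $\cH$, and correct the germs by Construction \ref{con_cutoff}. General position removes the other intersections with $A$.
\end{proof}

\begin{definition}
The field $\partial_z$ defines a section of the normal bundle of $A$. The point $a$ is \emph{transverse} if this section is nonzero at $a$, \emph{tangent} if it vanishes there, and \emph{doubly tangent} if its derivative vanishes too. For a germ $g$ with $jg(0)$ on the line through $a$, let
\[\bar L_g:\R^m\to T_aE/(T_aA+\R\partial_z)\]
be induced by $d(jg)(0)$. The point $a$ is \emph{free} if $\bar L_g$ is injective for some such $g$.
\end{definition}

These notions are preserved by vertical diffeomorphisms and by adding components of order $0$.

\begin{lemma}\label{lem_free}
Let $\bar L_g$ be injective and put $g_{c,c'}=g+cw+c'x_1w$.
\begin{itemize}
\item[(i)] $\bar L_{g_{c,c'}}$ is independent of $c'$. It is injective except for at most one $c$, for which its kernel is a line.
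\end{itemize}
Now choose $c$ so that $g_{c,c'}$ passes through $a$.
\begin{itemize}
\item[(ii)] If $a$ is doubly tangent, then $g_{c,c'}$ is mild except for at most one $c'$.
\item[(iii)] If $a$ is transverse, then $g_{c,c'}$ is nondegenerate except for at most one $c'$. For some $c'$ we have $\partial_z\notin T_aA+\im d(jg_{c,c'})(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be the coordinate $\partial_1^{r-1}f^1$. We have
\[jw=\partial_z+x_1\partial_y+O(|x|^2),\qquad j(x_1w)=(r+1)\bigl(x_1\partial_z+\tfrac12x_1^2\partial_y\bigr)+O(|x|^3).\]
So $\bar L_{g_{c,c'}}=\bar L_g+c\,dx_1\otimes\partial_y$, which gives (i). If this map is injective, the other claims are clear. Otherwise its kernel is $\R v$ with $v_1\neq0$, and $\partial_y$ is not in its image.

In case (ii), $d\psi(0)$ does not depend on $c'$. Both $\partial_z$ and $d(jg_{c,0})v$ lie in $T_aA$, and $d^2\Psi(\partial_z,\cdot)$ vanishes on $T_aA$. Hence $c'$ contributes exactly $c'(r+1)v_1^2\,d\Psi(\partial_y)$ to $d^2\psi(v,v)$.

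In case (iii), $d(jg_{c,c'})v$ is congruent modulo $T_aA$ to a multiple of $\partial_z$. This multiple vanishes for exactly one $c'$. That value satisfies the last claim, and all other values give nondegenerate germs.
\end{proof}

\begin{construction}\label{con_touching}
Let $a$ be transverse and free, and let $g$ be a germ as in the last claim of Lemma \ref{lem_free}. Choose a linear form $\omega$ that vanishes on $T_aA+\im d(jg)(0)$ and has $\omega(\partial_z)=1$. Near $a$ the set $A$ is a graph $z=\zeta(b)$ over a submanifold $Z$ of the $b$-space. Extend $\zeta$ off $Z$ so that $\Psi_1=z-\zeta(b)$ has differential $\omega$ at $a$. Choose a small closed round ball $\BB\subseteq\Omega$ with $a\in\partial\BB$ and $\Psi_1(e)\leq-|e-a|^2$ on $\BB$. Then $\BB\cap A=\{a\}$.

The restriction of $\omega$ to the $r$-th derivatives of $f^1$ is a homogeneous differential operator $P$ with constant coefficients, and $Pw=1$. It maps the forms of degree $r+2$ onto the quadratic forms, since its transpose is multiplication by a nonzero polynomial. Add to $g$ a form $p$ of degree $r+2$ with $Pp=-K|x|^2$ and $K$ large. Then $jg(x)\in\BB$ for all $x$ near $0$.

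We call a germ \emph{touching} if its jets lie in $\BB$ and its Taylor terms of weight at most $1$ are those of $g$. Touching germs are mild, because $d\psi(0)$ has corank at most one and $\Psi_1\circ jg$ has a nondegenerate maximum.
\end{construction}

\begin{lemma}\label{lem_h}
There are a smooth function $h$ on $\R^m$ and $c>0$ such that $h=O(|x|^{r+2})$ at $0$, $h=-w$ outside a compact set, and $Ph\leq-c\min(|x|^2,1)$.
\end{lemma}

\begin{proof}
By translating and normalizing, find a compactly supported $h_0$ with $\max Ph_0=Ph_0(0)=1$. Add a small positive multiple of a compactly supported $h_1$ with $Ph_1=-|x|^2$ near $\supp h_0$. Then $Ph_0\leq1-c\min(|x|^2,1)$, with equality at $0$. Averaging $h_0(x)$ with $(-1)^rh_0(-x)$ preserves this and removes the Taylor term of degree $r+1$.

Let $p$ be the Taylor polynomial of $h_0$ of degree $r$, so that $P(p-w)=0$. Put $h=h_0-w-\chi\cdot(p-w)$, where $\chi$ is a slow cutoff rescaled to equal $1$ on a large ball containing $\supp h_0$. On this ball $h=h_0-p$ and $Ph=Ph_0-1$. Outside it $Ph=-1+O(\delta)$.
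\end{proof}

\begin{proposition}\label{prop_key}
Let $\Omega$ have convex fibres and let $a$ be transverse and free. Let $I\subseteq\Omega-A$ be an open segment of a line with endpoint $a$, and put $\cT=\{f\in\cH_A\mid jf(0)\in I\}$. There is a unique parallel family $\mu$ on $\cT$ that agrees with $\mu_g$ near every mild element $g$ through $a$. Each $\mu(f)$ is represented by a loop that differs from $f$ only in a prescribed neighbourhood of $0$.
\end{proposition}

\begin{proof}
We may assume that $\cT\neq\emptyset$ and, changing the sign of $f^1$, that $I$ lies below $a$. By convexity and general position, $\cT$ is connected, and so is its intersection with any convex open set.

Construction \ref{con_cutoff} and general position give a mild $g\in\cH$ with a touching germ. It suffices to prove that $\mu_g(g^-)$ commutes with the image of $\pi_1(\cT,g^-)$ for one $g^-\in\cT$ near $g$. For then $\mu_g$ extends to a parallel family on $\cT$. By Lemma \ref{lem_connected}, any other mild element through $a$ is joined to $g$ by a path of such elements. This path can be approximated by a path in $\cT$, so the family agrees with the other meridian too.

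Put $h_\lambda(x)=\lambda^rh(x/\lambda)$ and $\theta=\min(|x/\lambda|^2,1)$. Uniformly in $\lambda$, the $r$-th derivatives of $h_\lambda$ are $O(\theta)$, the lower ones are $O(|x|\theta)$ for $|x|\leq1$, and $Ph_\lambda\leq-c\theta$. So on a small ball $B$ about $0$, the vectors $\Delta=jh_\lambda(x)$ and $\Delta=-jw(x)$ are uniformly bounded and satisfy $\omega(\Delta)\leq-c'|\Delta|$ with $c'>0$. After shrinking $B$ we can therefore fix a small $\eps>0$, independent of $\lambda$, such that
\[jg(x),\ jg(x)+\eps\Delta\in\BB\qquad\text{for all }x\in B.\]
Let $g^-=g-\eps\rho w$, where $\rho$ is a fixed bump function equal to $1$ on $B$.

Let $\gamma$ be a loop in $\cT$ based at $g^-$. Apply Construction \ref{con_cutoff} inside $\Omega-A$, first to make the jet at $0$ constant and then the germ. After this based homotopy, all members of $\gamma$ equal $g^-$ on a ball $B'\subseteq B$. Choose $\lambda$ so small that $h_\lambda+w$ is supported in $B'$, and put
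\[g'=g^-+\eps(h_\lambda+w).\]
On $B$ we have $g'=g+\eps h_\lambda$. As $\BB$ is convex, every function in the triangle with vertices $g^-,g,g'$ has its jets over $B$ in $\BB$. Outside $B$ these functions are close to $g$ and miss $A$. So the edge $[g,g']$ consists of mild elements and the rest of the triangle lies in $\cT$.

Consequently $\mu_g(g^-)$ is represented by following the edge $[g^-,g']$ almost to its end, going round the meridian of $g'$, and returning. This loop can be chosen to differ from $g^-$ only in $B'$, where $\gamma$ is constant. The two loops therefore span a torus in $\cH_A$, and they commute.

For the last claim, use Construction \ref{con_cutoff} and general position in the prescribed neighbourhood to join $f$ within $\cT$ to a mild element through $a$. Then take a meridian supported in that neighbourhood.
\end{proof}

\section{The homology of the homotopy fibre}\label{sec_homology}

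We first deform paths into $\cH_A$ by hand. Deformations with disjoint supports are independent, so the connectivity grows when we ask for a solution over just one of many disjoint sets. A Mayer--Vietoris argument then reduces acyclicity to a statement about a single point. This plays the part of Vassiliev's resolution. The use of growing connectivity is borrowed from manifold calculus \cite{GW}.

\begin{proposition}\label{prop_paths}
The pair $(\cP_A,\cH_A)$ is $1$-connected.
\end{proposition}

\begin{proof}
The tracks of a generic pair miss $A$, so every component of $\cP_A$ meets $\cH_A$. Let $(f_s,\sigma_s)$ be a generic path with endpoints in $\cH_A$. The map $(s,t,x)\mapsto jf_s(x)+t\sigma_s(x)\partial_z$ meets $A$ transversally in finitely many points. These are transverse points of $A$, and $\bar L_{f_s}$ is injective at each of them.

Suppose first that no track meets $A$ twice. Then each $s$ gives at most one intersection. The square $(f_s,t\sigma_s)$ shows that our path is homotopic to the path $f_s$ with finitely many loops inserted. Each loop follows a segment $(f,t\sigma)$, $0\leq t<t_0$, goes round the meridian of the mild element $(f,t_0\sigma)$ of $\cP$, and returns. We must deform such a loop into $\cH_A$.

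Let $a=jf(0)+t_0\sigma(0)\partial_z$, with $\sigma(0)>0$ say. Apply Construction \ref{con_touching} starting from the germ of $f$. In a thin tube around the segment from $jf(0)$ to $a$ we have $A=\{b\in Z,\ \Psi_1=0\}$. By Construction \ref{con_cutoff}, first change the higher terms of $f$ and then add multiples of $w$. This gives a path $g_u$ from $g_0=f$ to an element $g_1$ with a touching germ. On a fixed small ball, $\Psi_1\circ jg_u<0$ for all $u<1$. By general position the path misses $A$ elsewhere. Put
\[\sigma_u=\rho\cdot(\Psi_1\circ jg_1-\Psi_1\circ jg_u),\]
where the bump function $\rho$ equals $1$ near $0$ and has very small support.

The function $\Psi_1$ is affine on lines, so $(g_u,t\sigma_u)\in\cP_A$ for $t,u<1$. Each $(g_u,\sigma_u)$ is mild. Indeed, $\Psi_1$ has a nondegenerate maximum on its end, and $\bar L_{g_u}$ has corank at most one by Lemma \ref{lem_free}(i). The same two statements hold along the segment from $(f,t_0\sigma)$ to $(f,\sigma_0)$, since $0$ is the only point of $\supp\rho$ at which $jf$ lies over $Z$.

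So we can transport our loop along this family, with its base point moving in $\cH_A$. As $\sigma_1=0$, it finally lies in a standard neighbourhood of $g_1$ in $\cP$. There it is homotopic to the meridian of $g_1$ in $\cH$ or to its inverse.

In general, use Construction \ref{con_flow} with $\supp\xi$ meeting $A$ only in transverse points. Put $A_t=\phi_t^{-1}A$. By compactness, sufficiently short segments of lines near $\supp\xi$ meet each $A_t$, $0\leq t\leq1$, at most once. Suppose that the ends of our path are $\phi_t\circ jf_s$, and let $t'<t$. The path corresponds to one in $\cP_{A_{t'}}$ with ends $\phi_{t-t'}\circ jf_s$. If $t-t'$ is below a fixed positive bound, the first case applies to the latter. It yields a homotopic path in $\cP_A$ with ends $\phi_{t'}\circ jf'_s$. Finitely many steps lead from $t=1$ to $t=0$.
\end{proof}

For closed $K\subseteq\R^m$, let $\cS(K)\subseteq\cP_A$ be the open set of pairs whose tracks over $K$ miss $A$. Then $\cS(K\cup K')=\cS(K)\cap\cS(K')$, and $\cS(\bar U)$ deformation retracts to $\cH_A$.

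\begin{lemma}\label{lem_point}
For closed $L$ and any point $x$, the inclusion $\cS(L\cup\{x\})\to\cS(L)$ is a weak equivalence.
\end{lemma}

\begin{proof}
We may assume $x=0\in U-L$. Deform a compact family by
\[(f+u\sigma(0)\chi w,\ \sigma-u\sigma(0)\chi),\qquad 0\leq u\leq1,\]
where $\chi$ is a slow cutoff. The ends hardly move and the tracks stay near the old ones. The track at $0$ shrinks to its end.
\end{proof}

\begin{lemma}\label{lem_many}
Let $L,K_1,\dots,K_n$ be closed, with $K_i\cap K_l\subseteq L$ for $i\neq l$. Then the pair $\bigl(\cS(L),\bigcup_i\cS(L\cup K_i)\bigr)$ is $(2n-1)$-connected.
\end{lemma}

\begin{proof}
Choose disjoint open sets $O_i\subseteq U-L$ containing $(K_i\cap U)-L$. For $F\in\cS(L)$, let $\cX_i$ be the space of elements of $\cP_A$ equal to $F$ outside a compact subset of $O_i$. We claim that $(\cX_i,\cX_i\cap\cS(K_i))$ is $1$-connected.

A generic element of $\cX_i$ lies in $\cS(K_i)$. Take a path in $\cX_i$ with endpoints in $\cS(K_i)$. The points of $K_i$ at which some track meets $A$ form a compact subset of $O_i$, near which we make the path generic. There remain finitely many $(s_0,x_0)$ with $x_0\in K_i$ whose track meets $A$. Each has a neighbourhood $J\times\bar B$ over which no other track meets $A$. By scaling $\sigma_s$, we make it zero near $J\times\partial B$ and near $\partial J\times\bar B$. If $J$ is short, a small linear interpolation also makes $f_s$ independent of $s\in J$ near $\partial B$. Proposition \ref{prop_paths}, with $B$ in place of $U$, now removes the intersection. This proves the claim.

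Let $F$ vary in all the $O_i$ at once. We obtain the product of the $n$ pairs. Its homotopy fibres are joins of $n$ connected spaces, so it is $(2n-1)$-connected. Apply Lemma \ref{lem_fibrewise}(ii) to families of $F$ with at most $2n-1$ parameters.
\end{proof}

\begin{proposition}\label{prop_acyclic}
$H_*(\cP_A,\cH_A)=0$ for every local coefficient system on $\cP_A$.
\end{proposition}

\begin{proof}
A \emph{box} is a product of closed intervals, some of which may be points. We prove that $\cS(L\cup K)\to\cS(L)$ is a homology isomorphism for all closed $L$ and all boxes $K$, by induction on $d=\dim K$. The case $L=\emptyset$, $K\supseteq\bar U$ is the proposition. The case $d=0$ is Lemma \ref{lem_point}.

For boxes of dimension at most $d$ write
\[H_j(L;K_1,\dots,K_n)=H_j\Bigl(\cS(L),\bigcup_i\cS(L\cup K_i)\Bigr).\]
By the induction hypothesis and Mayer--Vietoris, these groups do not change when a box of dimension less than $d$ is added to $L$. In particular they vanish if $K_1$ is a point.

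We show that they vanish whenever $K_i\cap K_l\subseteq L$ for $i\neq l$. Fix $j-n$ and use downward induction on $n$. For $n>j-n$ this is Lemma \ref{lem_many}. For the inductive step, cut $K_1$ into halves $K'$ and $K''$. There is an exact sequence
\[H_{j+1}(L;K',K'',K_2,\dots)\to H_j(L;K_1,K_2,\dots)\to H_j(L;K',K_2,\dots)\oplus H_j(L;K'',K_2,\dots).\]
In the first group we may add $K'\cap K''$ to $L$, and then it vanishes by the downward induction. So a nonzero class would stay nonzero on one half, and hence on a nested sequence of boxes shrinking to a point. The corresponding open sets $\cS$ increase to that of the point. Homology commutes with such unions, so the class would be nonzero on the point. This is a contradiction.
\end{proof}

\section{The fundamental group}\label{sec_pi1}

By Propositions \ref{prop_paths} and \ref{prop_acyclic} and Whitehead's theorem, Theorem \ref{thm_local} is equivalent to the following statement: \emph{a loop in $\cH_A$ that bounds a disc in $\cP_A$ bounds one in $\cH_A$}. We first show that small subsets of $A$ can be ignored. Then we treat discs with short tracks, using Proposition \ref{prop_key}. A flow reduces everything to these two cases.

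\begin{lemma}\label{lem_small}
Let $A'\subseteq A$ be small. A loop in $\cH_A$ that bounds a disc in $\cP_A$ bounds one whose tracks miss $A'$. Hence Theorem \ref{thm_local} for $(\Omega-A',A-A')$ implies it for $(\Omega,A)$.
\end{lemma}

\begin{proof}
Define closed sets $A^\alpha$ for ordinals $\alpha$, starting with $A^0=A'$. To get $A^{\alpha+1}$, delete the points near which $A^\alpha$ is contained in a submanifold of codimension $m+3$. At limit ordinals take intersections. By Baire's theorem the sequence reaches $\emptyset$. Consider the least $\alpha$ such that the tracks of some spanning disc miss $A^\alpha$. By compactness it is not a limit ordinal. To see that it is not a successor, remove $A^\alpha$ from $\Omega$. This reduces the lemma to the case where $A'$ is locally contained in submanifolds of codimension $m+3$.

In a generic disc only finitely many pairs $(f,\sigma)$ have a track that meets $A'$, and each has just one such track. The intersections are transversal. They occur at points near which $A'$ is the whole submanifold, since the frontier of $A'$ in it is nowhere dense. It suffices to contract a small loop around such a pair through elements of $\cP_A$ whose tracks miss $A'$.

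Say the track lies over $0$, has $\sigma(0)>0$, and meets $A'$ in $a_1,\dots,a_n$. By transversality, $A'$ is near $a_i$ a graph $z=\zeta_i(b)$ over a submanifold $Z_i$ of codimension $m+2$, and $f$ is nondegenerate for $Z_i\times\R$. Let $\Omega'$ be a thin open box around the track in which $A'$ consists of these graphs. Let $\cH'$ be the convex space formed from $\Omega'$, a very small ball $U'$ about $0$, and $f$.

We may cut off our small loop so that it is constant outside $U'$. We may also assume that the $z$-coordinate of its ends is always that of $(f,\sigma)$. Every $g\in\cH'$ determines a pair of this form. Its ends miss $A$ because the box is thin. Its tracks miss $A'$ exactly when $jg$ misses all the sets
\[S_i=\{b\in Z_i,\ z\leq\zeta_i(b)\}.\]
Let $\cH'_i\subseteq\cH'$ consist of the elements missing $S_1,\dots,S_i$. It is enough to show that each $\cH'_i\to\cH'_{i-1}$ is injective on $\pi_1$.

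The kernel is normally generated by meridians of elements $g\in\cH'_{i-1}$ that meet $Z_i\times\R$ once, nondegenerately. All points of $Z_i\times\R$ are doubly tangent. By Lemma \ref{lem_free}(i),(ii) we can slide the jet of $g$ upwards through germs that are mild for $Z_i\times\R$, until it leaves $S_i$. Moving upwards does not enter $S_1,\dots,S_{i-1}$. So Construction \ref{con_cutoff} and general position give a path of mild elements of $\cH'_{i-1}$ that ends in $\cH'_i$. It carries the meridian to a small loop near a point of $\cH'_i$, and such a loop is trivial.
\end{proof}

\begin{lemma}\label{lem_short}
Let $\Omega$ have convex fibres and let $A$ be a submanifold. Let $C\subseteq A$ be a compact set such that a mild element of $\cH$ passes through each of its points. Then there is $\eta>0$ with the following property. If a loop in $\cH_A$ bounds a disc in $\cP_A$ whose tracks are shorter than $\eta$ and meet $A$ only in the interior of $C$ relative to $A$, then it bounds a disc in $\cH_A$.
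\end{lemma}

\begin{proof}
For each point of $C$ choose a mild element $g$ through it, and a convex open set $\cO'\ni g$ inside a standard neighbourhood. The jets of the elements of $\cO'$ fill a neighbourhood of the point. We shrink this neighbourhood to lie in the domain of $\Psi$ and call it a \emph{chart}. Choose $\eta'$ so that the $3\eta'$-ball about any point of $C$ lies in a chart. Choose $\eta<\eta'$ so that any two points of $C$ less than $\eta$ apart are joined in $A$ by an arc of diameter less than $\eta'$. Each track that meets $A$ then lies in a chart, together with such arcs between its intersection points. We always coorient $A$ at these points compatibly along the arcs.

Let $(f_s,\sigma_s)$ be the disc. By general position,
\[Y=\{(s,t,x)\mid jf_s(x)+t\sigma_s(x)\partial_z\in A\}\]
is a compact $1$-manifold with boundary in $t=0$. For each $s$ at most two points $x$ occur, and two occur only for countably many $s$. If $f_s\notin\cH_A$, then only one $x$ occurs and $f_s$ is nondegenerate there.

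Call $(s,x)$ a \emph{regular crossing} if $f_s\in\cH_A$, the track at $x$ meets $A$, and the first intersection point is transverse and free. Proposition \ref{prop_key} for this first point defines $\mu(s,x)\in\pi_1(\cH_A,f_s)$.

\emph{Claim.} Suppose that the track at $(s_0,x_0)$ meets $A$. Then there is a parallel family $\mu_0$, defined on the elements of $\cH_A$ near $f_{s_0}$, such that $\mu(s,x)=\mu_0(f_s)$ for all regular crossings near $(s_0,x_0)$. If $f_{s_0}\notin\cH_A$, then $\mu_0$ is the meridian of $f_{s_0}$.

Take a chart containing the track, with its $g$ and $\cO'$. Join $f_{s_0}$ to $\cO'$ by a path $\beta$ in $\cH$ with constant jet at $x_0$. If $f_{s_0}\in\cH_A$, we choose $\beta$ in $\cH_A$. Otherwise we choose a path of mild elements by Lemma \ref{lem_connected}. Transporting $\mu_g$ back along paths near $\beta$ defines $\mu_0$.

For a nearby regular crossing $(s,x)$, a small correction of $\beta$ gives a path in $\cH_A$ from $f_s$ to $\cO'$ with constant jet at $x$. This path lies in the set $\cT$ of Proposition \ref{prop_key}. The set $\cO'$ contains an element through the first intersection point, and hence a mild one by Lemmas \ref{lem_free}(iii) and \ref{lem_connected}. As $\cT\cap\cO'$ is connected, $\mu=\mu_g$ on it. This proves the claim.

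Suppose that two points $x_1,x_2$ occur for $s_0$, with nearby regular crossings $(s,x)$ and $(s',x')$. Then the two parallel families commute. Indeed, take $f$ near $f_{s_0}$ that equals $f_s$ around $x_1$ and $f_{s'}$ around $x_2$. By the last part of Proposition \ref{prop_key}, the two families are represented at $f$ by loops with disjoint supports.

Now take a fine triangulation of $D^2$ in general position with respect to $Y\to D^2$. The points of $Y$ over an edge are regular zeros of $\Psi(jf_s(x)+t\sigma_s(x)\partial_z)$, with $s$ in the edge. So they lie on regular crossings $(s,x)$. At each of these we insert the loop $\mu(s,x)^n$ into the path $f_s$, where $n$ is the algebraic number of zeros on the track. This loop does not depend on the common coorientation.

Consider a triangle $Q$, lying near some $s_0$. Near each of the points $x_i$ that occur for $s_0$, the part of $Y$ over $Q$ is a compact $1$-manifold, oriented by means of a chart. So the sum of the numbers $n$ around $\partial Q$ equals the algebraic number of its boundary points in $t=0$, up to a universal sign. We choose the sign of $n$ so that the two are opposite.

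If $f_{s_0}\in\cH_A$, there are no such boundary points. By the claim and the commutativity, the inserted loops cancel. If $f_{s_0}\notin\cH_A$, the inserted loops and $f|_{\partial Q}$ are powers of one meridian, and the exponents add up to zero. In both cases the modified boundary of $Q$ contracts in $\cH_A$. Nothing was inserted along $\partial D^2$, so the given loop contracts too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
We treat four cases in turn, each for all $E$, $\Omega$, $U$ and $f_*$:
\begin{itemize}
\item[(a)] $A$ is a submanifold whose points are all transverse and free;
\item[(b)] $A$ is a submanifold with no doubly tangent points;
\item[(c)] $A$ is a submanifold whose doubly tangent points are all free;
\item[(d)] $A$ is admissible.
\end{itemize}

In case (b) the tangent points form a closed set that lies locally in a hypersurface of $A$. Once it is removed, the non-free points form a closed set, which is small by Lemma \ref{lem_nonfree}. So (a) implies (b), by two applications of Lemma \ref{lem_small}. Similarly (c) implies (d). We first remove a small set to make $A$ a submanifold, and then remove the non-free doubly tangent points.

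It remains to prove (a), and to prove (c) assuming (b). Let $C_0=A$ in case (a), and let $C_0$ be the set of doubly tangent points in case (c). By Lemma \ref{lem_free}, a mild germ passes through each point of $C_0$, and hence through each nearby point of $A$.

We may assume that $\Omega$ has convex fibres. For the tracks of each member of a compact family have a fibrewise $\delta$-neighbourhood in $\Omega$. These neighbourhoods have convex fibres, and Lemma \ref{lem_fibrewise}(i) applies to them.

Let a loop $\gamma$ in $\cH_A$ bound a disc in $\cP_A$. The jets over $U$ of the elements of $\cH$ form an open set. It contains the tracks, by Construction \ref{con_cutoff}. Apply Construction \ref{con_flow} with $\supp\xi$ in this set, and put $A_t=\phi_t^{-1}A$. Then $\gamma$ lies in every $\cH_{A_t}$. The set of $t\in[0,1]$ for which it contracts there is open and contains $1$. We show that this set contains its infimum $t_0$, which must then be $0$. Renaming $A_{t_0}$ as $A$, we know that $\gamma$ contracts in $\cH_{A_t}$ for arbitrarily small $t$, and we must contract it in $\cH_A$.

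Let $\kappa$ be a bump function equal to $1$ near $C_0\cap\supp\xi$. If its support is small, then $A\cap\supp(\kappa\xi)$ has a compact neighbourhood $C$ in $A$ to which Lemma \ref{lem_short} applies. Let $\phi'$ be the time $t$ flow of $\kappa\xi$, and write $\phi_t=\phi'\phi''$. Take $t$ so small that $\phi'$ moves points by less than $\eta$ and $\phi''$ fixes $C_1=\phi'^{-1}C_0$ pointwise. Put $\tilde A=\phi'^{-1}A$.

Let $f_s$ be a disc in $\cH_{A_t}$ bounded by $\gamma$. With the ends $\phi''\circ jf_s$ it becomes a disc in $\cP_{\tilde A}$. Its tracks miss $C_1$, because a track containing a fixed point of $\phi''$ consists of its end alone. Hence $\gamma$ bounds a disc $f'_s$ in $\cH_{\tilde A}$. In case (a) this is immediate, and in case (c) it follows from (b) for $(\Omega-C_1,\tilde A-C_1)$. With the ends $\phi'\circ jf'_s$ we get a disc in $\cP_A$ that satisfies the hypotheses of Lemma \ref{lem_short}.
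\end{proof}

\section{The main theorem}\label{sec_main}

We now compose the local steps, pass from top derivatives to all derivatives of order at least $k$, and draw the consequences.

We shall use the following fact twice. If $\pi$ is a continuous affine surjection of locally convex spaces and $O$ is open, then $\pi^{-1}O\to O$ is a weak equivalence. Indeed, it is one over every convex open set, and by \cite[Theorem 6]{McCord} it suffices to check this over a basis of the topology.

\begin{proposition}\label{prop_global}
Let $M$ be closed, let $X_i$ be vector bundles over $M$, and let $E=\bigoplus J^{r_i}X_i$. Let $W\subseteq E$ be the subbundle of derivatives of top order. Let $\Omega\subseteq E$ be open and $A\subseteq\Omega$ admissible. Then $\Hol(\Omega-A)$ includes by a weak equivalence into the space of homotopies $F_t$ in $\Omega$ such that $F_0$ is holonomic, $F_t-F_0\in\Gamma W$, and $F_1$ misses $A$. The same holds relative to a closed set $N$.
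\end{proposition}

\begin{proof}
Let $F_{s,t}$, $s\in D^n$, be a family of such homotopies that are constant for $s\in\partial D^n$. In a chart, $W$ is spanned by the vectors $\ell^{r_i}e_i$, and each of them is $\partial_z$ in suitable coordinates. Subdivide the $t$-interval finely and use a partition of unity. We obtain a uniformly close, hence homotopic, family of staircases with the same $F_{s,0}$ and $F_{s,1}$. The $l$-th step, $1\leq l\leq L$, adds $\sigma_s^l\partial_{z_l}$. Here $\sigma_s^l$ is supported in a coordinate ball $U_l$ away from $N$ and vanishes for $s\in\partial D^n$.

Cut off $\sigma_s^l\partial_{z_l}$ away from the staircases to get a field with compact support in $\Omega$, and let $\phi_s^l$ be its time one flow. Our homotopies now start at holonomic sections $jf_s$ and follow these $L$ flows in turn.

The first flow gives an element of the space $\cP_{A_s}$ over $U_1$, where $A_s=(\phi_s^L\cdots\phi_s^2)^{-1}A$ is admissible. By Theorem \ref{thm_local} and Lemma \ref{lem_fibrewise}(i), we can deform these elements into $\cH_{A_s}$, rel $\partial D^n$. During the deformation we continue each track by the remaining flows, so the final section always misses $A$. We arrive at a family of the same kind with $L-1$ flows, and conclude by induction.
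\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose first that $M$ is closed and $X$ is a vector bundle. For $k\leq l\leq r$, let $\Hol_l$ be the space of sections of $\Omega-A$ with holonomic projection to $J^lX$. Split $J^rX=J^lX\oplus X'$ and give $X'$ order $0$. The corresponding $W$ is the kernel of $J^rX\to J^{l-1}X$. By Proposition \ref{prop_global}, $\Hol_l$ is weakly equivalent to the space $\mathcal G_l$ of homotopies in $\Omega$ that start with a holonomic $l$-jet, are constant in $J^{l-1}X$, and end off $A$.

For $l>k$ the set $\Omega$ is invariant under $W$. So $F\mapsto F_1$ is a homotopy equivalence $\mathcal G_l\to\Hol_{l-1}$. Hence the inclusions $\Hol_r\to\Hol_k\to\mathcal G_k$ are weak equivalences. Finally, $F_t+u(1-t)(j^rf-F_0)$, $0\leq u\leq1$, is a deformation retraction of $\mathcal G_k$ to $\cF^k(\Omega,A)$.

If $M$ has boundary, extend $X$ to the double and add all jets over the new points to $\Omega$. The two spaces over the double are the preimages of those over $M$ under restriction, which is an affine surjection. So the theorem holds for $M$.

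For a general bundle, let $F_{s,t}$, $s\in D^n$, be a family over the sections $f_s$. Fibrewise tubular neighbourhoods give a family of open embeddings of one vector bundle into $X$, taking the zero section to $f_s$. Since $k\geq1$, we can pull back $F_{s,t}$ along with $\Omega$ and $A$. Now apply the previous case and Lemma \ref{lem_fibrewise}(i). Every step respects the condition near $N$.
\end{proof}

\begin{corollary}\label{cor_dense}
Let $X$ be a vector bundle, $A\subseteq J^rX$ admissible, $1\leq k\leq r$ and $\eps>0$. Let $F_s$, $s\in D^n$, be sections of $J^rX-A$ that project to $j^{k-1}f_s$, with $F_s=j^rf_s$ for $s\in\partial D^n$. Then $F_s$ is homotopic rel $\partial D^n$, through sections missing $A$, to a holonomic family $j^rg_s$. Throughout the homotopy, the $k$-jet over $x$ stays within $\eps$ of the segment from $j^kf_s(x)$ to the projection of $F_s(x)$. In particular, for $k=r$,
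\[|j^{r-1}g_s-j^{r-1}f_s|<\eps,\qquad|j^rg_s-j^rf_s|<|F_s-j^rf_s|+\eps\]
at every point, where $J^rX$ carries any metric and $J^{r-1}X$ the quotient metric.
\end{corollary}

\begin{proof}
Let $\Omega_s$ be the preimage of the fibrewise $\eps$-neighbourhood of these segments. Apply the Main Theorem to each $\Omega_s$, and Lemma \ref{lem_fibrewise}(i) to the linear homotopies from $j^rf_s$ to $F_s$.
\end{proof}

The constant $1$ in front of $|F_s-j^rf_s|$ cannot be lowered. For suppose that $A$ lies in the fibre over one point $x$ and is an affine subspace of codimension two there, given by equations on the $r$-th derivatives. Then any genuine solution is a formal one as far as these derivatives are concerned, so it has to move them as far as the best formal solution does.

For the next statement we use the terminology of \cite{Vokrinek}. A module is topologically finitely generated if it is a topological quotient of some $C^\infty(M,\R^q)$. A $j^r$-representation on a bundle $E$ is a homomorphism $\varphi$ to $\Gamma E$, where functions act on $E$ fibrewise through their $r$-jets. The set $\cV_A$ consists of the $v\in\cV$ for which $\varphi(v)$ misses $A$.

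\begin{corollary}\label{cor_modules}
Let $\alpha:\cU\to\cV$ be a homomorphism of topologically finitely generated affine $C^\infty(M,\R)$-modules. Let $\varphi:\cV\to\Gamma E$ be an affine $j^r$-representation and let $A\subseteq E$ be admissible. Suppose that $\im\varphi_x\cap A=\emptyset$ outside the set $\hat M$ of points where $(\varphi\alpha)_x$ is onto. Then $\cU_A\to\cV_A$ is a weak homotopy equivalence.
\end{corollary}

\begin{proof}
We may take $r\geq1$ and choose compatible origins. Choose a presentation $C^\infty(M,\R^q)\to\cU$, and extend its composite with $\alpha$ to a presentation $C^\infty(M,\R^q\oplus\R^{q'})\to\cV$. By the fact about affine surjections, we may replace $\cU$ and $\cV$ by these free modules. The representation then has the form
\[(f,f')\mapsto\Lambda j^rf+\Lambda'j^rf'\]
for linear bundle maps $\Lambda$ and $\Lambda'$. The map $\Lambda$ is onto over the open set $\hat M$, and the preimages of $A$ lie over $\hat M$. So they are admissible. By the Main Theorem with $k=1$, we may replace $j^rf$ and $j^rf'$ by arbitrary sections $F$ and $F'$.

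Take a compact family of pairs $(F,F')$ with $\Lambda F+\Lambda'F'$ missing $A$. On some neighbourhood of $M-\hat M$, all the sections $\Lambda F+t\Lambda'F'$, $0\leq t\leq1$, miss $A$. Let $\rho:M\to[0,1]$ have support in $\hat M$ and equal $1$ outside this neighbourhood. Over $\hat M$ choose a bundle map $\Theta$ with $\Lambda\Theta=\Lambda'$. Then $(F+t\rho\Theta F',(1-t)F')$ deforms the family into $\{F'=0\}$. It avoids $A$ and fixes the members already there.
\end{proof}

\begin{note}
In codimension exactly $m+2$, the proof of acyclicity in \cite{Vokrinek} uses a criterion from its Section 4.1. This says that for a set of codimension one more than the dimension of the base, vanishing of the first page of Vassiliev's spectral sequence implies acyclicity. The criterion is not valid as stated. For $M=S^1$ and $A=\{f=f'=0,\ f''\leq0\}\cong S^1\times[0,\infty)$ the first page vanishes, but the negative functions form a proper open and closed subset of $\cV_A$. The argument above does not depend on it.
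\end{note}

\begin{example}
Let $M$ be a compact complex manifold with boundary, and take $r=3$ and $k=2$. Let $\Omega\subseteq J^3(M,\R)$ consist of the jets with positive Levi form. Let $A\subseteq\Omega$ consist of the critical jets that are neither Morse nor of type $A_2$. It is admissible. The fibres of $\Omega\to J^1(M,\R)$ are convex, so homotopies can be straightened. Hence the space of strictly plurisubharmonic generalized Morse functions is weakly equivalent to the space of pairs $(f,F)$, where $f$ is strictly plurisubharmonic and $F$ is a section of $\Omega-A$ over $j^1f$.
\end{example}

\begin{example}\label{ex_sharp}
The theorem fails in codimension $m+1$ on every closed $M$. Let $A\subseteq J^2(M,\R)$ consist of the degenerate critical jets. Consider the section with zero $1$-jet and positive definite Hessian. Along a generic homotopy missing $A$, the zeros of the $1$-form at which the Hessian is negative definite form a cobordism. So the sum of their indices stays zero. But a Morse function has at least one maximum, and all maxima have index $(-1)^m$.

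The theorem also fails if $F_t$ is allowed to move the $(k-1)$-jet. Take maps $[0,1]\to\R^2$, with $k=r=1$ and $\Omega=\{|f'|<1\}$. Let $A$ consist of the jets over the two points $(\frac13,y_1)$ and $(\frac23,y_2)$, where $|y_1-y_2|>1$. Both $\Hol\Omega$ and $\Gamma\Omega$ are convex, so the space of unrestricted homotopies is equivalent to $\Gamma(\Omega-A)$. Its fundamental group is $\mathbb Z^2$. On the other hand, $\Hol(\Omega-A)$ is equivalent to
\[\{(u,v)\in\R^2\times\R^2\mid|u-v|<\tfrac13,\ u\neq y_1,\ v\neq y_2\}.\]
This fibres over a disc with fibre a twice punctured plane, so its fundamental group is free of rank two.
\end{example}

\appendix
\section{Non-free points}

This appendix proves the lemma used at the end of Section \ref{sec_pi1}. The method is the classical bracket argument for characteristic points, as in \cite{Derridj}. Related questions about submanifolds of jet spaces are studied in \cite{BM}.

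\begin{lemma}\label{lem_nonfree}
The non-free points of a submanifold $A\subseteq E$ of codimension $m+2$ are covered by countably many hypersurfaces of $A$.
\end{lemma}

\begin{proof}
The claim is local. To treat tangent points put $S=A$. To treat transverse points put $S=Z\times\R$, where $A$ is a graph over $Z$. Let $\Psi=0$ be an equation of $S$, independent of $z$ in the second case. In both cases $S$ has codimension greater than $m$.

Let $E'$ be the jet space with all orders raised by one, and let $S'\subseteq E'$ be the preimage of $S$. Let $D_1,\dots,D_m$ be the truncated total derivatives, which are commuting vector fields on $E'$. Then $S'\to A$ is an affine bundle, and the matrix $(D_i\Psi)$ is polynomial along its fibres.

Over a non-free point $a$ this matrix has rank less than $m$ on the whole fibre. Let $\rho$ be its largest rank there, attained at $a'$. The coefficients of its minors of size $\rho+1$ are smooth functions on $A$ that vanish at $a$. If one of them is not flat at $a$, then one of its derivatives, of some order $\geq0$, has a regular zero at $a$. These regular zero sets are countably many hypersurfaces. It remains to show that the coefficients cannot all be flat.

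Suppose they are. Let $\mathfrak g$ consist of the germs at $a'$ of sums of a field tangent to $S'$ and a field flat at $a'$. This is a Lie algebra whose values at $a'$ lie in $T_{a'}S'$. Cramer's rule gives a field $D=\sum v_iD_i$ with $v(a')\neq0$ such that the entries of $D\Psi$ are, up to sign, minors of size $\rho+1$ or zero. Hence $D\in\mathfrak g$.

Identify the constant fields along the fibres of $E'\to\R^m$ with polynomial maps. Those of weight $1$ are tangent to $S'$. Modulo the $D_i$ and the fields of weight at least $l$, the bracket with $D$ sends a field of weight $l$ to its derivative in the direction $v$, up to sign. This derivative maps the polynomials of weight $l$ onto those of weight $l-1$. By downward induction on $l$, the values of $\mathfrak g$ and the $D_i$ span $T_{a'}E'$. So $S'$ has codimension at most $m$, a contradiction.
\end{proof}

\end{document}
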